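# The converse theorem for finite even orthogonal groups via Witt's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hazeltine and Liu proved that a generic cuspidal representation of split $\mathrm{SO}_{2l}(\mathbb F_q)$ is determined, up to the outer automorphism, by its central character and its gamma factors twisted by $\mathrm{GL}_n$, $n\le l$. We give a short proof by linear algebra. The gamma factors determine the sums of the Bessel function over sets on which a Gram matrix is fixed. By Witt's theorem, the symmetrized Bessel function is constant on the sets that matter. The proof extends to non-cuspidal representations and to the non-split group. For cuspidal representations we also remove the hypothesis on central characters.

## 1. Introduction

Let $F$ be a finite field of odd order and $\psi$ a nontrivial additive character of $F$. Following Kaplan's local theory [K], Hazeltine and Liu [HL] defined Rankin–Selberg gamma factors for $\mathrm{SO}_{2l}(F)\times\mathrm{GL}_n(F)$ and proved the following theorem.

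**Theorem 1** ([HL, Theorem 1.2]). *Let $\pi,\pi'$ be irreducible cuspidal $\psi$-generic representations of split $\mathrm{SO}_{2l}(F)$ with the same central character. Suppose that*
$$\gamma(\pi\times\tau,\psi)=\gamma(\pi'\times\tau,\psi)$$
*for all irreducible generic representations $\tau$ of $\mathrm{GL}_n(F)$ with $1\le n\le l$. Then $\pi\cong\pi'$ or $\pi\cong c\cdot\pi'$, where $c$ is conjugation by an element of $\mathrm O_{2l}(F)$ of determinant $-1$.*

**Previous work.** Over finite fields, Nien [N] proved the converse theorem for $\mathrm{GL}_n$. Liu and Zhang [LZ] treated symplectic, unitary and odd orthogonal groups, and Hazeltine [H] adapted [HL] to non-split $\mathrm{SO}_{2l}$. The $p$-adic analogue of Theorem 1 is proved in [HL2] by partial Bessel functions and in [HKK] by the theta correspondence.

The only proof of Theorem 1 that I know of is the one in [HL]. It partitions the Weyl elements supporting Bessel functions into $l+2$ families. It then computes the zeta integrals separately for $n\le l-2$, $n=l-1$ and $n=l$. The last case follows three families of Bruhat cells through an explicit embedding into $\mathrm{SO}_{2l+1}$ and pairs their terms by changes of variables, separately for $l$ even and $l$ odd.

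**What is new.** We organize the proof around the matrix $\big(\langle x_i,(g-1)x_j\rangle\big)$, where $x_1,\dots,x_l$ are the vectors that define the generic character.

- Lemma 2 replaces the classification of Weyl elements and the analysis of the torus.
- Lemma 3, an application of Witt's theorem, replaces the cell computations. The outer automorphism appears because the isometry given by Witt's theorem may have determinant $-1$.
- Proposition 4 gives one formula for the gamma factor for all $n\le l$.

The proof needs no Bruhat decomposition of $\mathrm{SO}_{2l}$, no root system and no parity cases. From [HL] it takes only the definition of the gamma factor. Besides basic representation theory of finite groups, it uses *Witt's theorem*: if $V$ is a nondegenerate quadratic space, every injective form-preserving linear map from a subspace of $V$ into $V$ extends to an element of $\mathrm O(V)$.

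Section 6, which is not needed for Theorem 1, proves the extensions stated in the abstract.

**Borrowed ideas.** Testing the functional equation on a Bessel function and on a section supported on the Siegel parabolic, and then using completeness of Whittaker functions, is the method of [LZ], which builds on [N]. Adding the Bessel functions of $\pi$ and $c\cdot\pi$ is the idea of [HL]. Lemma 2 is a coordinate-free version of the classical root subgroup argument for Gelfand–Graev representations [S, §14]. The description of the generic character by an anisotropic vector, and the reflection fixing that character, are standard; see [HKK, §2.3].

## 2. Notation

Let $V$ have basis $x_1,\dots,x_l,\,y,\,x_{l-1}^*,\dots,x_1^*$. Give it the symmetric bilinear form whose only nonzero pairings of basis vectors are
$$\langle x_i,x_i^*\rangle=1\quad(i<l),\qquad \langle y,y\rangle=1,\qquad \langle x_l,x_l\rangle=\delta\ne0 .$$
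Put $G=\mathrm{SO}(V)$. The split group of [HL], with standard basis $e_1,\dots,e_{2l}$, is the case
$$x_i=e_i,\quad x_i^*=e_{2l+1-i}\quad(i<l),\qquad x_l=\tfrac14e_l-\tfrac12e_{l+1},\qquad y=\tfrac12e_l+e_{l+1},\qquad\delta=-\tfrac14 .$$

Let $X_i=\mathrm{span}(x_1,\dots,x_i)$ and $X=X_l$. The radical of $X$ is $X_{l-1}$, and $X^\perp=X_{l-1}+Fy$. Hence
$$\text{every isotropic vector in }X^\perp\text{ lies in }X_{l-1}.\tag{1}$$
Let $\sigma\in\mathrm O(V)$ be the reflection in $y$. It has determinant $-1$ and fixes $X$ pointwise.

Let $Z_n\subset\mathrm{GL}_n=\mathrm{GL}_n(F)$ be the upper unitriangular group, with the character $\psi(\nu)=\psi(\sum_i\nu_{i,i+1})$. Put
$$U=\{u\in G:\ uX=X,\ u|_X\in Z_l\},\qquad \psi(u)=\psi(u|_X).$$
In the basis $(e_i)$, $U$ is the upper unitriangular subgroup of $G$, and
$$\psi(u)=\psi\Big(\sum_{i\le l-2}u_{i,i+1}+\tfrac14u_{l-1,l}-\tfrac12u_{l-1,l+1}\Big),$$
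as in [HL]. The restriction map $U\to Z_l$ is onto. Indeed, an element of $Z_l$ is an isometry of $X$, so it extends to $V$ by Witt's theorem, and we can correct the determinant by $\sigma$.

Let $\mathcal H$ be the space of functions $\varphi:G\to\mathbb C$ satisfying
$$\varphi(ugu')=\psi(u)\psi(u')\varphi(g)\qquad(u,u'\in U).$$
It is stable under $\varphi\mapsto\varphi^\sigma$, where $\varphi^\sigma(g)=\varphi(\sigma g\sigma)$.

An irreducible $\psi$-generic representation $\pi$, with an invariant inner product, has a unit vector $v$ on which $U$ acts by $\psi$. Its *Bessel function* $B_\pi(g)=(\pi(g)v,v)$ lies in $\mathcal H$ and in the Whittaker model of $\pi$. It satisfies $B_\pi(1)=1$ and $B_\pi(-g)=\omega_\pi(-1)B_\pi(g)$, where $\omega_\pi$ is the central character. The function $B_\pi^\sigma$ is a matrix coefficient of $c\cdot\pi$.

## 3. Two lemmas of linear algebra

For $0\le n\le l$, define
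$$\begin{aligned}
G_n&=\{g\in G:\ gx_k=x_k\text{ for }n<k\le l\},\\
\Omega_n&=\{g\in G_n:\ x_1,\dots,x_l,gx_1,\dots,gx_n\text{ are linearly independent}\},\\
m_n(g)&=\big(\langle x_i,(g-1)x_j\rangle\big)_{1\le i,j\le n}\qquad(g\in G).
\end{aligned}$$
An element $g\in G_n$ lies in $\Omega_n$ exactly when $\dim(X+gX)=l+n$. Note that $G_l=G$, and that $G_0=\Omega_0$ is a subgroup of $U$ on which $\psi$ is trivial.

**Lemma 2.** *If $\varphi\in\mathcal H$ and $\varphi(g)\ne0$, then $g\in\pm U\Omega_nU$, where $\dim(X+gX)=l+n$.*

*Proof.* Put $Y=X\cap g^{-1}X$, which has dimension $l-n$. If $Y=0$, then $g\in\Omega_l$. Otherwise, every nonzero $z\in Y$ can be scaled so that
$$z\in x_i+X_{i-1},\qquad gz\in tx_j+X_{j-1}\tag{2}$$
for some $i,j$ and some $t\in F^\times$. If $i=l$ or $j=l$, then $\langle z,z\rangle=\langle gz,gz\rangle$ forces $i=j=l$ and $t=\pm1$.

We claim that if $i,j<l$, then some vector satisfies (2) with $(i+1,j+1,t)$ in place of $(i,j,t)$. For $p\in(X_i+g^{-1}X_j)^\perp$, consider the Eichler transformation
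$$E_{z,p}(v)=v+\langle v,p\rangle z-\langle v,z\rangle p-\tfrac12\langle p,p\rangle\langle v,z\rangle z .$$
It is a unipotent isometry, since $\langle z,z\rangle=\langle z,p\rangle=0$. It acts on $X$ by $v\mapsto v+\langle v,p\rangle z$, and $p\perp X_i$. Therefore
$$E_{z,p}\in U,\qquad \psi(E_{z,p})=\psi(\langle x_{i+1},p\rangle).$$
Likewise, since $gp\perp X_j$,
$$gE_{z,p}g^{-1}=E_{gz,gp}\in U,\qquad \psi(E_{gz,gp})=\psi(t\langle x_{j+1},gp\rangle).$$
These two character values are equal, because $gE_{z,p}=E_{gz,gp}\,g$ and $\varphi(g)\ne0$. As $p$ ranges over an $F$-subspace and $\psi$ is nontrivial, it follows that
$$x_{i+1}-tg^{-1}x_{j+1}\in X_i+g^{-1}X_j .$$
This proves the claim.

Now start from $z\in Y$ with $i$ minimal, and apply the claim until one index reaches $l$. We find that $i=j$ and $t=\pm1$, and we obtain $z_i,\dots,z_l\in Y$ such that both $z_k$ and $tgz_k$ lie in $x_k+X_{k-1}$. Since $Y\cap X_{i-1}=0$, these vectors form a basis of $Y$. So $i=n+1$.

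As $U\to Z_l$ is onto, there are $u,u'\in U$ with $ux_k=z_k$ and $u'x_k=tgz_k$ for all $k>n$. Then $g'=t\,u'^{-1}gu$ lies in $G_n$, and $\dim(X+g'X)=l+n$. Thus $g'\in\Omega_n$. ∎

**Lemma 3.** *(a) If $g\in\Omega_n$, then $m_n(g)$ is invertible. Conversely, if $n<l$, $g\in G_n$ and $m_n(g)$ is invertible, then $g\in\Omega_n$.*

*(b) Let $\varphi\in\mathcal H$ satisfy $\varphi^\sigma=\varphi$. If $g\in\Omega_n$, $s\in G_n$ and $m_n(s)=m_n(g)$, then $\varphi(s)=\varphi(g)$.*

*Proof.* (a) Let $g\in\Omega_n$. Suppose that $z\in X_n$ and that $p=(g-1)z$ is orthogonal to $X_n$. Since $g$ fixes $x_{n+1},\dots,x_l$, the vector $p$ is orthogonal to these as well, so $p\in X^\perp$. Also $\langle p,p\rangle=-2\langle z,p\rangle=0$. By (1), $gz=z+p\in X$, and the definition of $\Omega_n$ gives $z=0$.

For the converse, suppose that $z\in X_n$ and $gz\in X$. Then $(g-1)z\in X$ is orthogonal to $X_n\subset X_{l-1}$, so $z=0$.

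(b) The two families
$$(x_1,\dots,x_l,gx_1,\dots,gx_n),\qquad(x_1,\dots,x_l,sx_1,\dots,sx_n)$$
have the same Gram matrix, and the first is linearly independent. So is the second: for $n<l$ this follows from (a), and for $n=l$ the Gram matrix is nonsingular.

By Witt's theorem, some $k\in\mathrm O(V)$ carries the first family to the second. Then $s=kgk'$, where $k$ and $k'=(kg)^{-1}s$ both fix $X$ pointwise and $\det k=\det k'$. If this determinant is $1$, then $s\in G_0\,g\,G_0$. If it is $-1$, then
$$s=(k\sigma)(\sigma g\sigma)(\sigma k')\in G_0\,\sigma g\sigma\,G_0 .$$
In both cases $\varphi(s)=\varphi(g)$. ∎

## 4. The gamma factor

### The definition

For $1\le n\le l$, we realize $H_n=\mathrm{SO}_{2n+1}(F)$ as $\mathrm{SO}(V_n)$, using a basis $b_1,\dots,b_{2n+1}$ with $\langle b_i,b_j\rangle=1$ if $i+j=2n+2$ and $0$ otherwise. We also define a subset $S_n\subset G_n$ and a map $s\mapsto h_s$ from $S_n$ to $H_n$.

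- **For $n<l$**, let $V_n\subset V$ have basis $x_1,\dots,x_n,y,x_n^*,\dots,x_1^*$. Then $H_n\subset G$, acting trivially on $V_n^\perp$. Let $R_n$ be the group of $r\in G_n$ that fix $y$, preserve $\mathrm{span}(x_1^*,\dots,x_{l-1}^*)$, and satisfy $(r-1)X_n\subset\mathrm{span}(x_{n+1},\dots,x_{l-1})$. Put $S_n=R_nH_n$ and $h_{rh}=h$. This is well defined because $R_n\cap H_n=1$.

- **For $n=l$**, let $V_l=V\perp Fe$ with $\langle e,e\rangle=-\delta$, and take the basis
$$x_1,\dots,x_{l-1},\ x_l+e,\ y,\ (x_l-e)/(2\delta),\ x_{l-1}^*,\dots,x_1^* .$$
Then $G\subset H_l$ is the stabilizer of $e$. Put $S_l=G$ and $h_s=s$.

Let $Q\subset H_n$ be the stabilizer of $\Lambda=\mathrm{span}(b_1,\dots,b_n)$, and let $N$ be its unipotent radical. Let $J$ be the $n\times n$ antidiagonal matrix of ones. For $a\in\mathrm{GL}_n$, put $a^*=J\,{}^ta^{-1}J$ and $\ell(a)=\mathrm{diag}(a,1,a^*)$. Also put
$$d=\mathrm{diag}(-1,1,\dots,(-1)^n),\qquad w=\begin{pmatrix}&&d\\&(-1)^n&\\d^*&&\end{pmatrix}\in H_n .$$

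Let $\tau$ be an irreducible generic representation of $\mathrm{GL}_n$, with Whittaker model $\mathcal W(\tau)\subset\mathrm{Ind}_{Z_n}^{\mathrm{GL}_n}\psi^{-1}$. Let $I(\tau)$ be the space of left $N$-invariant functions $f$ on $H_n$ such that $a\mapsto f(\ell(a)h)$ lies in $\mathcal W(\tau)$ for every $h$. Put
$$Mf(h)=\sum_{u\in N}f(wuh),\qquad \Psi(B,f)=\sum_{s\in S_n}B(s)f(h_s).$$
For cuspidal $\pi$, the gamma factor is by definition the constant such that
$$\Psi(B,Mf)=\gamma(\pi\times\tau,\psi)\,\Psi(B,f)\tag{3}$$
for all $B$ in the Whittaker model of $\pi$ and all $f\in I(\tau)$.

*Comparison with [HL, §§2–3].* Their $f(h,a)$ is our $f(\ell(a)h)$. For $n<l$, the columns of $\left(\begin{smallmatrix}2&-1\\1&1/2\end{smallmatrix}\right)^{-1}$ are $x_l$ and $y$. So their embedded $\mathrm{SO}_{2n+1}$, conjugated by their $w^{l,n}$, is our $H_n$, and their $R^{l,n}$ is our $R_n$. For $n=l$, the columns of their matrix $\tilde M$ are our three middle basis vectors, with $e$ equal to half the added basis vector.

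There are two differences of normalization. They sum modulo $U\cap H_n$, which rescales both sides of (3) equally. For $n=l$ they translate the section on the left by $\ell(\frac12I_l)$, which multiplies $\gamma$ by $\omega_\tau(4)$. Neither affects the hypothesis of Theorem 1.

### A uniform formula

Let $A(h)$ and $C(h)$ be the upper left and lower left $n\times n$ blocks of $h\in H_n$. Thus $JC(h)=(\langle b_i,hb_j\rangle)_{i,j\le n}$. For $s\in S_n$, put $\mu(s)=d\,C(h_s)$. Then
$$\mu(s)=dJ\,m_n(s).\tag{4}$$
For $n<l$ and $s=rh$, this holds because $X_n$ is totally isotropic and $r^{-1}x_i-x_i\perp V_n$. For $n=l$, it holds because $\langle b_i,sb_j\rangle=\langle b_i,(s-1)b_j\rangle$, while $s-1$ kills $e$ and takes values in $V$.

Every $\nu\in Z_n$ equals $A(u)$ for some $u\in U\cap H_n\subset Q$. For $n<l$, take $u=\ell(\nu)$, which normalizes $R_n$. For $n=l$, take any lift of $\nu$ to $U$. In both cases $\psi(u)=\psi(\nu)$, $uS_n=S_nu=S_n$, and
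$$\mu(us)=(d\nu^*d^{-1})\,\mu(s),\qquad \mu(su)=\mu(s)\,\nu .\tag{5}$$
The map $\nu\mapsto d\nu^*d^{-1}$ is an automorphism of $Z_n$ that preserves $\psi$.

**Proposition 4.** *Extend $W\in\mathcal W(\tau)$ by zero to singular matrices. Then*
$$\sum_{s\in S_n}B_\pi(s)\,W(\mu(s))=|U\cap H_n|\;\gamma(\pi\times\tau,\psi)\,W(1).\tag{6}$$

*Proof.* Define $f\in I(\tau)$ by $f(h)=W(A(h))$ for $h\in Q$, and $f(h)=0$ otherwise. We evaluate (3) at $(B_\pi,f)$.

For $u\in N$, we have $wuh\in Q$ exactly when the first $n$ columns of $uh$ vanish outside the block $C(uh)=C(h)$. This requires $C(h)$ to be invertible. It then holds for exactly one $u$, since $N$ acts simply transitively on the totally isotropic $n$-spaces that pair perfectly with $\Lambda$. For that $u$ we have $A(wuh)=d\,C(h)$. Hence $Mf(h)=W(d\,C(h))$, and $\Psi(B_\pi,Mf)$ is the left side of (6).

Now suppose that $B_\pi(s)f(h_s)\ne0$. Since $h_s\in Q$, the element $s$ preserves $X_{l-1}$ and $x_l+X_{l-1}$. (For $n=l$, intersect $\Lambda$ with $V$ and with $V+e$.) So $sX=X$, and Lemma 2 gives $s\in\pm U$. The sign is $+$, because $sx_l\in x_l+X_{l-1}$. If $n<l$ and $s=rh$, then $rX_n=sX_n=X_n$, which forces $r=1$.

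Thus only $s\in U\cap H_n$ contribute to $\Psi(B_\pi,f)$, and each contributes $\psi(s)W(A(s))=W(1)$. So $\Psi(B_\pi,f)=|U\cap H_n|\,W(1)$. ∎

## 5. Proof of Theorem 1

Put $D=B_\pi-B_{\pi'}$ and $\varphi=D+D^\sigma\in\mathcal H$.

**Step 1.** *For $1\le n\le l$ and $a\in\mathrm{GL}_n$,*
$$\sum_{s\in S_n,\ \mu(s)=a}\varphi(s)=0.\tag{7}$$

Let $P(a)$ be the same sum with $D$ in place of $\varphi$. By (6) and the equality of gamma factors,
$$\sum_{a\in\mathrm{GL}_n}P(a)W(a)=0$$
for every generic $\tau$ and every $W\in\mathcal W(\tau)$. By complete reducibility, these $W$ span $\mathrm{Ind}_{Z_n}^{\mathrm{GL}_n}\psi^{-1}$. By (5), the complex conjugate $\overline P$ lies in that space. Taking $W=\overline P$ gives $P=0$.

Conjugation by $\sigma$ preserves $S_n$. It also preserves $\mu$, by (4) and because $\sigma$ fixes $X$ pointwise. So the sum in (7) equals $2P(a)=0$.

**Step 2.** *The function $\varphi$ vanishes on every $\Omega_n$.*

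On $\Omega_0$ it equals $\varphi(1)=0$. Let $g\in\Omega_n$ with $n\ge1$, and put $a=dJ\,m_n(g)$. This matrix is invertible by Lemma 3(a). The sum (7) is not empty: it contains $s=g$ if $n=l$, and an element of $w\,\ell(\mathrm{GL}_n)$ if $n<l$. By (4) and Lemma 3(b), all its terms equal $\varphi(g)$. Hence $\varphi(g)=0$.

**Step 3.** The central characters agree, so $\varphi(-g)=\omega_\pi(-1)\varphi(g)$. By Step 2, $\varphi$ therefore vanishes on every $\pm U\Omega_nU$. Lemma 2 gives $\varphi=0$, that is,
$$B_\pi+B_\pi^\sigma=B_{\pi'}+B_{\pi'}^\sigma .$$
If $\pi$ were isomorphic to neither $\pi'$ nor $c\cdot\pi'$, the same would be true of $c\cdot\pi$. By Schur orthogonality the two sides would then be orthogonal, and hence both zero. But their value at $1$ is $2$. ∎

## 6. Two extensions

### Non-cuspidal representations and the non-split group

Let $\delta\in F^\times$ be arbitrary, so that $G$ may be non-split. Let $\pi$ be any irreducible $\psi$-generic representation of $G$.

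By the second identity in (5), the left side of (6) is a $\psi^{-1}$-Whittaker functional of $W$. By uniqueness of Whittaker functionals for $\mathrm{GL}_n$, it is a multiple of $W(1)$. We can therefore *define* $\gamma(\pi\times\tau,\psi)$ by (6). This needs no multiplicity one theorem for Bessel models, and by Proposition 4 it agrees with (3) whenever (3) holds.

Section 5 uses the gamma factors only through (6), so it proves the following.

**Theorem 5.** *Let $\pi,\pi'$ be irreducible $\psi$-generic representations of $G$, split or not, with $\omega_\pi(-1)=\omega_{\pi'}(-1)$. If their gamma factors (6) agree for all irreducible generic representations of $\mathrm{GL}_n$ with $1\le n\le l$, then $\pi\cong\pi'$ or $\pi\cong c\cdot\pi'$.*

### The central character

**Theorem 6.** *Theorem 1 holds without the hypothesis on central characters.*

Here we use one further result, due to Howlett and Lehrer [HoL]. Let $N,N^-$ be the unipotent radicals of opposite parabolic subgroups of a finite reductive group. Then, in every complex representation, averaging over $N$ is a bijection from the $N^-$-fixed vectors to the $N$-fixed vectors.

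*Proof.* Put $\beta=B_\pi+B_\pi^\sigma$, $\beta'=B_{\pi'}+B_{\pi'}^\sigma$ and $\varphi=\beta-\beta'$. Steps 1 and 2 did not use the central characters. It suffices to show that $\omega_\pi(-1)=\omega_{\pi'}(-1)$.

We first find $s\in\Omega_{l-1}$ with $\beta(s)\ne0$. If $l=1$, take $s=1$. Otherwise take $n=l-1$ and any generic $\tau$, and put $\tau^*(a)=\tau(a^*)$. By [HoL], the map $M:I(\tau)\to I(\tau^*)$ is injective, and so it is bijective by comparing dimensions. The proof of Proposition 4 shows that $\Psi(B_\pi,\cdot)$ is nonzero on $I(\tau^*)$. Hence (3) gives $\gamma(\pi\times\tau,\psi)\neq0$.

Replacing $B_\pi$ by $\beta$ doubles the sum in (6). So some $s\in S_{l-1}$ has $\beta(s)\ne0$ and $m_{l-1}(s)$ invertible. By Lemma 3(a), $s\in\Omega_{l-1}$. Step 2 now gives $\beta'(s)=\beta(s)\ne0$.

The matrix $m_l(-s)=-\mathrm{diag}(m_{l-1}(s),2\delta)$ is invertible. Suppose that $g\in G$ satisfies $m_l(g)=m_l(-s)$, that is, $\langle x_i,gx_j\rangle=-\langle x_i,sx_j\rangle$ for all $i,j$. Then $p=gx_l+x_l$ is orthogonal to both $X$ and $gX$. In particular $p$ is isotropic, so $p\in X_{l-1}$ by (1). Since $p\perp gX_{l-1}$ and $m_{l-1}(g)=-m_{l-1}(s)$ is invertible, $p=0$.

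Thus $-g\in G_{l-1}$ and $m_{l-1}(-g)=m_{l-1}(s)$. Lemma 3(b), applied to $h\mapsto\varphi(-h)$, gives $\varphi(g)=\varphi(-s)$. So all terms of (7) for $n=l$ and $a=\mu(-s)$ equal $\varphi(-s)$, and
$$0=\varphi(-s)=\big(\omega_\pi(-1)-\omega_{\pi'}(-1)\big)\,\beta(s).$$
Since $\beta(s)\ne0$, the two signs agree. ∎
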